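\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ZZ}{\mathbb Z}\nc{\OO}{\mathcal O}\nc{\gl}{\mathfrak{gl}}
\nc{\G}{\mathfrak g}\nc{\fb}{\mathfrak b}\nc{\fp}{\mathfrak p}
\nc{\fl}{\mathfrak l}\nc{\fn}{\mathfrak n}\nc{\fu}{\mathfrak u}
\nc{\ee}{\mathsf e}\nc{\oo}{\mathsf o}
\nc{\la}{\lambda}\nc{\La}{\Lambda}\nc{\ka}{\kappa}
\nc{\Ext}{\operatorname{Ext}}\nc{\Hom}{\operatorname{Hom}}
\nc{\rad}{\operatorname{rad}}\nc{\inv}{\operatorname{inv}}

\begin{document}

\title[Classification of BGG-type resolutions for $\gl(m|n)$]
{The classification of BGG-type resolutions over general linear superalgebra}
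\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every parabolic subalgebra of $\gl(m|n)$ we determine which
finite-dimensional irreducible modules can be resolved by direct sums of
parabolic Verma modules, and we give the terms of the resolution. For a proper
parabolic subalgebra, an atypical module has such a resolution if and only if
it is a Kostant module whose weight diagram satisfies an explicit condition.
This settles in particular the case of Kac modules, and that of Verma modules
for every Borel subalgebra.

\vspace{.3cm}\noindent{\bf Key words:} Bernstein-Gelfand-Gelfand resolution,
Kostant module, odd reflection, general linear superalgebra.

\vspace{.3cm}\noindent{\bf Mathematics Subject Classification (2020):}
17B10, 17B55.
\end{abstract}

\maketitle

\section{Introduction}

Over a semisimple Lie algebra, every finite-dimensional irreducible module has
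a resolution by direct sums of parabolic Verma modules, whatever the parabolic
subalgebra \cite{BGG,Le}. Over $\gl(m|n)$ this remains true for typical modules
(see \cite{G,C}), but not for atypical ones. Cheng, Kwon and Lam \cite{CKL}
resolved the irreducible tensor modules by direct sums of Kac modules, and they
observed that the natural module of $\gl(1|2)$ has no resolution by Verma
modules.

Their theorem has been extended in two directions. Brundan and Stroppel
\cite{BS2,BS4} resolved all Kostant modules, a class containing the tensor
modules, by Kac modules. Super duality \cite{CL} gives resolutions of tensor
modules for the standard parabolic subalgebras containing $\gl(n)$, and
Coulembier \cite{C} extended this to unitarizable modules. He also gave a
general necessary condition and a different sufficient one in terms of Kostant
homology. Resolutions by other highest weight modules were recently constructed
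by Hirota \cite{H}. To our knowledge, the modules that have a resolution by
Verma modules were not known even for the standard Borel subalgebra.

In this article we solve the existence problem for all finite-dimensional
irreducible modules and all parabolic subalgebras (Theorem~\ref{main}). The
parabolic subalgebra need not contain the standard Borel subalgebra, and its
Levi subalgebra may have odd roots. If it is proper, an atypical module has a
resolution exactly when it is a Kostant module and falls under one of the five
cases of Definition~\ref{compatible}. Thus the theorem of Brundan and Stroppel
has a converse, valid for every proper parabolic subalgebra. The list also
contains new families of resolutions, of arbitrary degree of atypicality.

The proof begins by following the homology of the nilradical through odd
reflections. This idea is due to Kapranov and Pimenov \cite{KP}, who treated
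trivial coefficients. We combine it with the parity vanishing that comes from
Brundan's Kazhdan-Lusztig conjecture \cite{B}, proved in \cite{CLW,BLW}. A
resolution then forces certain homology dimensions to be monotone, and this
rules out most cases. The remaining non-Kostant modules are excluded by a
wall-crossing argument. In the cases that survive, the weights in each
homological degree are incomparable, and this yields the resolution, much as in
\cite{CKL}.

The ground field is $\mathbb C$, and parity shifts of modules are ignored.

\section{Preliminaries}

\subsection{Borel and parabolic subalgebras}
Let $\G=\gl(m|n)=\G_{-1}\oplus\G_0\oplus\G_{+1}$ with $m,n\ge1$. The elementary
matrices $E_{ij}$ are indexed by a set of $m$ even and $n$ odd indices. The
weights $\epsilon_i$ are orthogonal, with $(\epsilon_i,\epsilon_i)=1$ for even
$i$ and $-1$ for odd $i$.

A shuffle of the even indices with the odd ones defines a Borel subalgebra
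$\fb$, spanned by the $E_{ij}$ with $i\le j$. It is \emph{standard} if the even
indices come first, and \emph{anti-standard} if they come last. Cutting the
ordered set of indices into \emph{segments} $B_1,\dots,B_N$ defines a parabolic
subalgebra $\fp\supseteq\fb$ with Levi subalgebra $\fl=\bigoplus_i\gl(B_i)$.
Every parabolic subalgebra is conjugate to one of these. \emph{We always assume
$N\ge2$.} A segment is \emph{pure} if its indices have the same parity, and
\emph{mixed} otherwise. Let $s$ (resp.\ $t$) be the number of segments
containing an even (resp.\ odd) index. We write $\fn$ and $\fu$ for the
\emph{opposite} nilradicals of $\fb$ and $\fp$, $\fu^+$ for the nilradical of
$\fp$, and $\fn_\fl=\fn\cap\fl$.

The \emph{labels} of an integral weight $\mu$ are the integers
$(\mu+\rho_\fb,\epsilon_i)$. Here the Weyl vectors $\rho_\fb$ are shifted by a
fixed multiple of the supertrace, so that for the standard Borel subalgebra the
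zero weight has labels $(0,-1,\dots,1-m\,|\,1-m,\dots,n-m)$. We regard labels
as positions on the number line. The pair $(\fb,\mu)$ is recorded as a
\emph{word} $f$, whose $k$th letter is $\ee_x$ or $\oo_x$ if the $k$th index is
even or odd and has label $x$. The labels on a segment $B_i$ are those of the
restricted weight of $\gl(B_i)$, up to a common shift which we ignore.

Let $c_k(f,x)$ be the number of letters $\ee_z$ minus the number of letters
$\oo_z$, with $z\le x$, among the first $k$ letters of $f$. For words with the
same $\fb$, the \emph{Bruhat ordering} is given by $f\preccurlyeq f'$ if
$c_k(f,x)\ge c_k(f',x)$ for all $k$ and $x$, with equality for $k=m+n$. The
\emph{class} $[f]$ is the collection of the functions $c_k(f,\cdot)$ for which
$k$ is the end of a segment. Classes are ordered by the same inequalities.

Let $L(f)$ and $L_\fl(f)$ be the irreducible highest weight modules of $\G$ and
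$\fl$. If $L_\fl(\ka)$ is finite-dimensional, the \emph{parabolic Verma module}
is $M(\ka)=\operatorname{Ind}_\fp^\G L_\fl(\ka)$.

\subsection{The category $\OO$}
The integral category $\OO$ is the same for all our $\fb$. If $\nabla(f)$ is
the dual Verma module, then $\Ext^k_\OO(M,\nabla(f))$ is dual to the weight
space $H_k(\fn,M)_f$. We use the following results of \cite{BLW} (see also
\cite{CLW}), valid for every $\fb$.

\begin{itemize}
\item[(O1)] $\OO$ is a highest weight category for $\preccurlyeq$. In
particular $H_k(\fn,L(f'))_f\ne0$ implies $f\preccurlyeq f'$, with $f\ne f'$ if
$k>0$.
\item[(O2)] The parabolic category attached to a purely even Levi subalgebra
has a standard Koszul graded lift, on which the translation functors $F_x,E_x$
are graded. Its subquotients defined by finite intervals of labels are
equivalent to sums of blocks of parabolic categories of general linear Lie
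algebras. So the dimensions of $H_k(\fn,L(f'))_f$ are coefficients of parabolic
Kazhdan-Lusztig polynomials of type $A$.
\end{itemize}

By (O1), finite-dimensional $\fl$-modules split according to classes, and the
composition factors of $\rad M(\ka)$ have class $<[\ka]$. By the parity of the
polynomials in (O2), there is a $\ZZ/2$-valued function $\pi$ on the
irreducible modules such that
\begin{equation}\label{parity}
H_k(\fn,L(f'))_f=0\quad\text{unless}\quad k\equiv\pi(L(f'))+\pi(L(f)).
\end{equation}
Such a function differs on any two irreducible modules with a non-split
extension. It is therefore unique up to a constant on each block, and we may
use one $\pi$ for all $\fb$.

\subsection{Finite-dimensional irreducible modules}
Let $L$ be a finite-dimensional irreducible $\G$-module. Unless stated
otherwise $L$ is atypical. After tensoring with a character we may assume that
its weights are integral.

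Take the highest weight of $L$ for the standard Borel subalgebra. In the
\emph{weight diagram} \cite{BS4} a position is marked $\times$ if it is only an
even label, $\circ$ if it is only an odd label, and $\vee$ if it is both. Other
positions are empty. The sets $Z_\times$ and $Z_\circ$ of positions marked
$\times$ and $\circ$ form the \emph{core}. The number $r$ of $\vee$'s is the
degree of atypicality, so $|Z_\times|=m-r$ and $|Z_\circ|=n-r$.

Working from right to left, join each $\vee$ by a cap to the first unused empty
position on its right. A \emph{leaf} is a $\vee$ with no other $\vee$ under its
cap. Put
\begin{align*}
v&=\text{the rightmost }\vee,\\
w&=\text{the first non-core position to the right of the leftmost leaf}.
\end{align*}
We call $L$ a \emph{Kostant module} if no empty position lies between two
$\vee$'s, that is, if $v$ is the only leaf.

The $\G_0$-constituents of $H_*(\G_{-1},L)$ have the same core as $L$, so they
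are indexed by $r$-element sets $P$ of non-core positions. By the formula of Su
and Zhang \cite[\S3]{SZ} for the polynomials of \cite{B} (see also \cite{Se}),
the total multiplicity $a(P)$ is the number of bijections $\phi$ from the set
of $\vee$'s onto $P$ such that
\begin{equation}\label{SZ}
\phi(u)\le u\ \text{ for all }u,\qquad
\phi(u)<\phi(u')\ \text{ if $u'$ is under the cap of $u$}.
\end{equation}
For a Kostant module each $P\subset(-\infty,v]$ occurs once. Its degree is the
number of pairs of non-core positions $x<y\le v$ with $x\in P$ and $y\notin P$.

For $|P|<r$ we define $a(P)$ by adding to $P$ positions far to the left. Put
$a_0=a(\emptyset)$ and $g(y)=a(\{y\})$. The largest element of $P$ is the image
of a leaf, so there are integers $a_u>0$ with
\begin{equation}\label{g}
g(y)=\sum_{\text{leaves }u\ge y}a_u,\qquad a_0=\sum_{\text{leaves }u}a_u .
\end{equation}
Let $v^-$ be the non-core position preceding $v$. A leaf $u\ne v$ satisfies
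$u<v^-$. It can be sent to the second largest element of $P$ when that element
is far to the left, but not when it is $v^-$. Hence
\begin{equation}\label{nonK}
a(\{v^-,v\})<g(v)\quad\text{if $L$ is not a Kostant module.}
\end{equation}

\subsection{BGG resolutions}
A \emph{BGG resolution} of $L$ for $\fp$ is an exact sequence
$\cdots\to C_1\to C_0\to L\to0$ in which each $C_k$ is a finite direct sum of
modules $M(\ka)$. We project to the block of $L$ and cancel the components of
the differential that are isomorphisms. The resolution is then \emph{minimal},
meaning that $d(C_k)\subseteq\rad C_{k-1}\subseteq\fu C_{k-1}$, and we always
assume this. Since the $C_k$ are free over $U(\fu)$, the $\fl$-module
$H_k(\fu,L)=C_k/\fu C_k$ is semisimple (cf.~\cite{C}), and
\begin{equation}\label{formal}
H_j(\fn,L)\cong\bigoplus_k H_{j-k}(\fn_\fl,H_k(\fu,L)).
\end{equation}

\section{Homology and odd reflections}

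For a word $f$ put $h(f)=\sum_k q^k\dim H_k(\fn,L)_f$, and let $D(f)$ be the
value of this polynomial at $q=1$. Exchanging adjacent letters $\ee_x$ and
$\oo_y$ with $x\ne y$ does not change the Verma module, so it does not change
$h$. For equal labels, fix words $f^-,f^+$ and put
\begin{gather*}
f_y=f^-\ee_y\oo_yf^+,\qquad f'_y=f^-\oo_y\ee_yf^+,\\
Q_y=\sum_{x\le y}q^{y-x}h(f_x)\in\ZZ[[q]].
\end{gather*}

\begin{lem}\label{reflection}
The exponents in $h(f_y)$ and those in $h(f'_y)$ have opposite parities, and
$$h(f'_y)=(1-q^2)Q_{y-1}-q\,h(f_y).$$
Moreover $D(f_y)+D(f'_y)=D(f_z)$ for all $z\ll0$.
\end{lem}

\begin{proof}
Let $\fb,\fb'$ be the two Borel subalgebras. The weight of $f_y$ is a character
of the minimal parabolic subalgebra $\fb+\fb'$. Let $\nabla^\circ_y$ be the
dual of the module induced from it. The two-dimensional Verma modules of
$\gl(1|1)$ give exact sequences
\begin{equation}\label{ses}
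\begin{gathered}
0\to\nabla^\circ_y\to\nabla(f_y)\to\nabla^\circ_{y-1}\to0,\\
0\to\nabla^\circ_{y-1}\to\nabla(f'_y)\to\nabla^\circ_y\to0.
\end{gathered}
\end{equation}
In particular $L(f'_y)=L(f_{y-1})$. Put $\pi_y=\pi(L)+\pi(L(f_y))$. The weight
$f_{y-1}$ occurs in $H_1(\fn,L(f_y))$, so $\pi_{y-1}=\pi_y+1$. The first
assertion now follows from \eqref{parity}.

By the first sequence and induction on $k$, $\Ext^k(L,\nabla_y^\circ)=0$ unless
$k\equiv\pi_y$. So both long exact sequences break into short ones. The first
shows that $Q_y$ is the Poincar\'e series of $\Ext^*(L,\nabla^\circ_y)$, and
the second gives $Q_{y-1}=qQ_y+h(f'_y)$. Together with
$Q_y=h(f_y)+qQ_{y-1}$ this proves the formula.

Thus $(1-q^2)Q_{y-1}$ is a polynomial with value $D(f_y)+D(f'_y)$ at $q=1$. By
the recursion for $Q_y$ this value does not depend on $y$. Finally $D(f'_z)=0$
for $z\ll0$ by (O1).
\end{proof}

The \emph{subword at $x$} of a word consists of its letters with label $x$.

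\begin{prop}\label{columns}
Let $f$ have the central character of $L$. Then $D(f)=0$ unless $\ee$ and $\oo$
alternate in the subword at every position. If they do, let $P$ (resp.\ $P'$)
be the set of non-core positions whose subword begins with $\ee$ (resp.\
$\oo$). Then
$$D(f)=\sum_{T\subseteq P'}(-1)^{|T|}a(P\cup T).$$
\end{prop}

\begin{proof}
Apply Kostant's theorem \cite{Ko} to the subalgebra $\gl(2)$ of two adjacent
indices of the same parity. It shows that $D$ is unchanged when their labels
are exchanged, and vanishes when the labels are equal. So $D(f)$ depends only
on the subwords, and the first claim follows.

Now use the last assertion of Lemma~\ref{reflection}. In an alternating subword
of length at least $3$, exchanging two adjacent letters destroys the
alternation. These two letters may therefore be replaced by $\ee_z\oo_z$ with
$z\ll0$, which changes neither side of the formula. This reduces us to subwords
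of length at most $2$. The same assertion then reduces us to $P'=\emptyset$,
where we may take $\fb$ standard. In that case
\begin{equation}\label{HS}
H_*(\fn,L)=H_*(\fn\cap\G_0,H_*(\G_{-1},L)),
\end{equation}
because $\Lambda^*\G_{-1}\otimes L$ is semisimple over $\G_0$. Kostant's
theorem gives $D(f)=a(P)$.
\end{proof}

A \emph{remote pair} consists of an even and an odd index sharing a label that
no other index has. This label is to be far to the left if the even index comes
first, and far to the right otherwise. By Proposition~\ref{columns}, remote
pairs may be left out of $P$ and $P'$.

\begin{rem}\label{symmetry}
The isomorphism $\gl(m|n)\cong\gl(n|m)$ exchanges $\ee$ with $\oo$, and
$\times$ with $\circ$. The negative supertranspose reverses words and the order
of the segments. Both negate the labels, up to a shift. By
Proposition~\ref{columns} both replace $g(y)$ by $a_0-g(-y)$. By \eqref{g} they
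preserve the class of Kostant modules and exchange the roles of $v$ and $w$.
\end{rem}

For a Kostant module we can also find the degrees. Let $Z_-$ (resp.\ $Z_+$) be
the set of non-core positions $\le v$ (resp.\ $\ge w$), and put
$$\La=Z_-\cup Z_\times,\qquad \La'=Z_-\cup Z_\circ .$$
In the next proposition $L$ may also be typical, and $m$ or $n$ may be $0$.
Then $Z_-\sqcup Z_+$ is any partition of the non-core positions with $Z_-$
bounded above and $Z_+$ bounded below.

An \emph{inversion} of a set $\Gamma\subset\ZZ$ is a pair $x<y$ with
$x\notin\Gamma$ and $y\in\Gamma$. Let $\iota(\Gamma,\Gamma')$ be the number of
inversions of $\Gamma'$ that are not inversions of $\Gamma$. For a sequence of
sets leading from $\La$ to $\La'$ put
\begin{equation}\label{degree}
\deg(\Gamma_0,\dots,\Gamma_j)=\sum_{i=1}^j\iota(\Gamma_{i-1},\Gamma_i)
-\iota(\La,\La').
\end{equation}
Let $\ee_x$ remove $x$ from a set containing $x$, and let $\oo_x$ add $x$ to a
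set not containing $x$. A word $f$ is \emph{admissible} if its letters can be
applied in turn to $\La$ and the result is $\La'$. We write $\deg f$ for the
degree of the sequence of sets so obtained.

\begin{prop}\label{Borel}
Let $L$ be a Kostant module or a typical module. For every Borel subalgebra,
$h(f)=q^{\deg f}$ if $f$ is admissible, and $h(f)=0$ otherwise.
\end{prop}

\begin{proof}
Let $\fb$ be standard. Then $f$ is admissible if and only if its even and odd
labels enumerate $Z_\times\cup P$ and $Z_\circ\cup P$ for some $P\subset Z_-$.
Counting inversions gives
\begin{equation}\label{stdeg}
\deg f=\#\{x<y\mid x\in P,\ y\in Z_-\setminus P\}+l_0+l_1,
\end{equation}
where $l_0,l_1$ are the lengths of the permutations that put the even and the
odd labels in dominant order. This agrees with \eqref{HS}.

We proceed by odd reflections. Exchanging $\ee_x$ and $\oo_y$ with $x\ne y$
affects neither admissibility nor degree. So assume the result for all $f_x$,
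and consider $f'_y$. We may suppose that $f^-$ leads from $\La$ to a set
$\Gamma$ and that $f^+$ leads from $\Gamma$ to $\La'$. Otherwise none of these
words is admissible, and $h(f'_y)=0$ by Lemma~\ref{reflection}. Put
$$G(y)=\#\{z>y\mid z\in\Gamma\}+\#\{z\le y\mid z\notin\Gamma\}.$$
The word $f_y$ is admissible exactly for $y\in\Gamma$, and $f'_y$ exactly for
$y\notin\Gamma$. Their degrees are $c+G(y)$ and $c+G(y-1)$ respectively, with
the same constant $c$.

We have $G(y-1)-G(y)=1$ for $y\in\Gamma$, and $-1$ otherwise. Hence
$q^{c+G(y)}/(1-q^2)$ satisfies the recursion $Q_y=h(f_y)+qQ_{y-1}$, and so it
equals $Q_y$. Lemma~\ref{reflection} gives $h(f'_y)=q^{c+G(y-1)}-q\,h(f_y)$,
which is the required value.
\end{proof}

For the trivial module, Proposition~\ref{Borel} recovers the multiplicity one
theorem of \cite{KP}.

\section{Obstructions to BGG-type resolutions}

A \emph{joint} of $\fp$ is a mixed segment, or the union of two consecutive
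pure segments of opposite parities. Joints always exist. Given a joint $J$,
single out one even and one odd index in it. Label all other indices of $\G$ so
that the labels inside $J$ are distinct, except on remote pairs. Call a
position \emph{free} if it is not a label inside $J$. For free $y$, let $V(y)$
be the value of $D$ on the word in which the two chosen indices contribute
$\ee_y\oo_y$, in this order.

\begin{lem}\label{monotone}
If $L$ has a BGG resolution for $\fp$, then $V(x)\ge V(y)$ for all free $x<y$.
\end{lem}

Here the remote pairs are understood to be far from $x$ and $y$ as well.

\begin{proof}
Let $J$ be mixed, and order it with its even indices first. By \eqref{formal},
$V$ is a finite sum of functions $g$ attached to irreducible
$\gl(J)$-modules. These are non-increasing by \eqref{g}.

Now let $J$ consist of two pure segments. By Remark~\ref{symmetry} and the last
assertion of Lemma~\ref{reflection}, we may assume that the even segment comes
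first. We take the chosen indices to be adjacent.

Merge the two segments. The new Levi subalgebra is $\gl(J)\oplus\fl'$; let
$\tilde\fu$ be the new opposite nilradical. The complex
$C_\bullet/\tilde\fu C_\bullet$ is a direct sum of complexes $X\boxtimes S$,
where $S$ is an irreducible $\fl'$-module and $X$ is a minimal complex of
direct sums of Kac modules of $\gl(J)$. It computes the homology of $L$ both
for $\fb$ and for its odd reflection inside $J$. It is enough to treat one
summand for which the labels outside $J$ occur in the homology of $S$.

From now on $f_y,f'_y$ denote words for $\gl(J)$. By the first assertion of
Lemma~\ref{reflection},
\begin{equation}\label{notboth}
\Ext^i(X,\nabla(f_y))\text{ and }\Ext^i(X,\nabla(f'_y))
\text{ are never both nonzero.}
\end{equation}
For free $x$, let $K_x$ be the Kac module with the labels of $f_x$, and let
$n_k(x)$ be its multiplicity in $X_k$. By Kostant's theorem, $K_x$ is the only
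Kac module $K$ with $\Ext^*(K,\nabla(f_x))\ne0$, and there is none if $x$ is
not free. This space is one-dimensional. It lies in a degree $j(x)$, which up
to a constant is the number of labels less than $x$ in $J$. By minimality, the
contribution of $X$ to $V(x)$ is proportional to $\sum_kn_k(x)$. So it suffices
to prove $n_k(y)\le n_{k+1}(y^-)$, where $y^-$ is the free position preceding
$y$.

By \eqref{ses}, $\Ext^*(K,\nabla(f'_y))$ vanishes unless $K=K_x$ with $x\le y$.
For $x=y$ the map $\nabla(f'_y)\to\nabla^\circ_y\to\nabla(f_y)$ identifies it
with $\Ext^*(K_y,\nabla(f_y))$. For $x<y$ it lies in degrees $j(x)+y-x-1$ and
$j(x)+y-x$, with dimension at most one in each. Now $j(x)+y-x-1-j(y)$ is the
number of free positions strictly between $x$ and $y$, minus the number of
remote pairs of $J$ there. It is zero for $x=y^-$ and positive for $x<y^-$.

Consider the spectral sequence
$$E_1^{k,j}=\Ext^j(X_k,\nabla(f'_y))\Longrightarrow
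\Ext^{k+j}(X,\nabla(f'_y)).$$
It vanishes below the row $j=j(y)$, and only $K_y$ and $K_{y^-}$ contribute to
that row. By minimality, $d_1$ maps the contribution of $K_y$ into that of
$K_{y^-}$. If $n_k(y)>n_{k+1}(y^-)$, then a nonzero element of the former is a
permanent cycle. Its image in the spectral sequence for $\nabla(f_y)$ is
nonzero, and that spectral sequence degenerates at $E_1$. This contradicts
\eqref{notboth} for $i=k+j(y)$.
\end{proof}

A core position is \emph{low} for $J$ if it is a $\times$ and some even index
precedes $J$, or it is a $\circ$ and some odd index follows $J$. It is
\emph{high} for $J$ if it is a $\times$ and some even index follows $J$, or it
is a $\circ$ and some odd index precedes $J$.

\begin{prop}\label{necessary}
Suppose that $L$ has a BGG resolution for $\fp$. Then every joint $J$ satisfies
the following conditions.
\begin{itemize}
\item[(J1)] If $r\ge2$, no two indices of opposite parities lie on opposite
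sides of $J$.
\item[(J2)] Low positions are $>v$, high positions are $<w$, and no low
position is strictly to the left of a high one.
\end{itemize}
If moreover $s,t\ge2$, then $L$ is a Kostant module.
\end{prop}

\begin{proof}
We apply Lemma~\ref{monotone}, computing $V$ by Proposition~\ref{columns}. We
prescribe at most two labels outside $J$. Each core position not yet used
becomes the label of one further index of the appropriate parity, and the
indices left over form remote pairs.

Put a low position $x$ on an index that makes it low. Inserting $\ee_x\oo_x$
gives the subword $\ee\ee\oo$ or $\ee\oo\oo$, so $V(x)=0$. Likewise a high
position $y$ gives $\ee\oo\ee$ or $\oo\ee\oo$, so $V(y)=a_0$. For $x\ne y$ both
choices can be made at once. Since $V(v)=g(v)>0$ and $V(w)=g(w)<a_0$, we obtain
(J2).

Now let $r\ge2$, and give the same non-core label $z$ to an even and an odd
index outside $J$. There are four arrangements, in which $*$ marks the place of
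$J$.
\begin{enumerate}
\item $\ee*\oo$. For $z<y\ll0$ we get $V(z)=0$ and $V(y)=a_0$.
\item $\oo*\ee$. For $0\ll x<z$ we get $V(x)=0$ and $V(z)=a_0$.
\item $\ee\oo*$ or $*\ee\oo$. For $z=v$ we get $V(v^-)=a(\{v^-,v\})$ and
$V(v)=g(v)$.
\item $\oo\ee*$ or $*\oo\ee$. For $z=v^-$ we get $V(v^-)=0$ and
$V(v)=g(v)-a(\{v^-,v\})$.
\end{enumerate}
The first two contradict Lemma~\ref{monotone}, which proves (J1). If $L$ is not
a Kostant module, then $r\ge2$, and by \eqref{nonK} the last two contradict it
as well. When $s,t\ge2$ both parities occur outside $J$, so one of the four
arrangements is available.
\end{proof}

\begin{definition}\label{compatible}
An atypical Kostant module $L$ is \emph{compatible} with $\fp$ in the following
cases.
\begin{itemize}
\item[(a)] All odd indices lie in one segment $B_p$, and either $s=1$ or the
following hold: every $\times$ is $>v$ if $p>1$; every $\times$ is $<w$ if
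$p<N$; there is at most one $\times$ if $1<p<N$ and $s\ge3$.
\item[(a$'$)] All even indices lie in one segment $B_p$, and either $t=1$ or
the following hold: every $\circ$ is $<w$ if $p>1$; every $\circ$ is $>v$ if
$p<N$; there is at most one $\circ$ if $1<p<N$ and $t\ge3$.
\item[(b)] $s,t\ge2$, $r=1$, $\fp$ contains the standard Borel subalgebra, and
every core position is $>v$.
\item[(b$'$)] $s,t\ge2$, $r=1$, $\fp$ contains the anti-standard Borel
subalgebra, and every core position is $<w$.
\item[(c)] $s,t\ge2$, $\dim L=1$, and the segments $B_2,\dots,B_{N-1}$, if any,
are pure and of the same parity.
\end{itemize}
\end{definition}

Note that a Kostant module has dimension one exactly when its core involves at
most one of the symbols $\times,\circ$ and lies between $v$ and $w$.

\begin{lem}\label{list}
An atypical Kostant module is compatible with $\fp$ if and only if {\rm(J1)}
and {\rm(J2)} hold at every joint.
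\end{lem}

\begin{proof}
Let $t=1$. No odd index lies outside a joint, and if $s=1$ no index does. Let
$s\ge2$. Some joint is preceded by an even index exactly when $p>1$, and some
joint is followed by one exactly when $p<N$. Both happen at the same joint
exactly when $1<p<N$ and $s\ge3$. This gives (a), and (a$'$) is symmetric.

Let $s,t\ge2$, so that both parities occur outside every joint. Suppose first
that no joint has segments on both sides. This means that $B_2,\dots,B_{N-1}$
are pure and of the same parity. There is then a joint at each end. At the
first, every $\circ$ is low and every $\times$ is high, and at the last the
reverse holds. So (J1) is void, and (J2) says that $\dim L=1$. This is (c).

Suppose next that a joint $J$ has segments on both sides, and that (J1) and
(J2) hold at all joints. Then $r=1$, so $|Z_\times|\ge s-1$ and
$|Z_\circ|\ge t-1$. Even indices on both sides of $J$ would give $s\ge3$, and
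hence two $\times$'s that are both low and high. The same applies to odd
indices. Up to symmetry, then, all indices before $J$ are even and all those
after it are odd.

If $J$ were an odd segment followed by an even one, it would overlap two other
joints. One of them forbids a $\circ$ to the left of a $\times$, and the other
forbids a $\times$ to the left of a $\circ$, although both symbols occur. Hence
$\fp$ contains the standard Borel subalgebra. For such $\fp$ there is only one
joint, every core position is low and none is high. So (J1) and (J2) amount to
(b).
\end{proof}

\section{Homomorphisms of degree one}

To exclude the non-Kostant modules it remains, by Remark~\ref{symmetry}, to
treat the case $t=1$. We assume this in the next two lemmas, and let $B_p$ be
the segment containing the odd indices.

If $B_p$ is mixed, split it into its even part followed by its odd part. This
gives a parabolic subalgebra $\fp_0\subseteq\fp$ with purely even Levi
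subalgebra. We work in its graded category (O2), with standard modules
$\Delta(\ka)$ generated in degree $0$. The module $M(\ka)$ is the largest
quotient of $\Delta(\ka)$ whose only composition factor of class $[\ka]$ is
$L(\ka)$, so it is graded. The shift $\langle1\rangle$ raises degrees by one.

\begin{lem}\label{linear}
Suppose that $L$ has a BGG resolution for $\fp$. If $M(\mu)$ is a summand of
$C_k$ with $k>0$, then there is a nonzero graded homomorphism
$M(\mu)\langle1\rangle\to M(\nu)$ for some summand $M(\nu)$ of $C_{k-1}$.
\end{lem}

\begin{proof}
Let $P_\bullet$ be the minimal graded projective resolution of $L$. By
Koszulity $P_k$ is generated in degree $k$. Grade $C_k$ in the same way, and
lift the identity of $L$ to an ungraded chain map
$\psi:P_\bullet\to C_\bullet$. The homogeneous components of $\psi$ have
non-negative degrees, and by minimality so do those of $d$. Taking the
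components of degree zero, we get a complex $(C_\bullet,d_0)$ and a chain map
$\psi_0$ into it.

The images of $\psi-\psi_0$, $d$ and $d_0$ lie in
$\rad C_\bullet\subseteq\fu C_\bullet$. So $\psi_0$ and $\psi$ induce the same
map on $\fu$-coinvariants. It is a quasi-isomorphism, as all terms are free
over $U(\fu)$. The lowest nonzero homology $H$ of the cone of $\psi_0$ would
therefore satisfy $H/\fu H=0$, which is impossible in $\OO$. Thus
$(C_\bullet,d_0)$ is exact in positive degrees. The kernel of $d_0$ on $C_k$
then lies in $\rad C_k$, so $d_0$ is nonzero on $M(\mu)$.
\end{proof}

Call the positions marked $\circ$ \emph{inert}, and also those marked $\times$
if $s=1$. Let $\ka$ be a dominant word for $\fp_0$ with the central character
of $L$. A non-core position $x$ carries either no letter of $\ka$, or one even
and one odd letter. Let $R(x)$ be the number of the segment of $\fp_0$
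containing this even letter, or the number of the odd segment if there is no
letter. Let $\beta(x)$ be the number of the corresponding segment of $\fp$.

For a finite interval $W$, let $\ell(\ka)$ be the number of pairs of non-core
positions $x<y$ in $W$ with $R(x)>R(y)$. The \emph{inner pattern} of $\ka$ is
the sequence of the $R(x)$, for the non-core $x\in W$ with $\beta(x)=p$. It
records the diagram of the $\gl(B_p)$-factor of $L_\fl(\ka)$ in $W$, with the
core of that factor deleted.

\begin{lem}\label{degreeone}
Suppose that all core positions in $W$ are inert, and that in each segment
$\mu$ and $\nu$ have the same letters with labels outside $W$. If there is a
nonzero graded homomorphism $\varphi:M(\mu)\langle1\rangle\to M(\nu)$, then
$\ell(\nu)-\ell(\mu)=1$, and $\mu$ and $\nu$ have the same inner pattern.
\end{lem}

\begin{proof}
We adapt the usual wall-crossing induction. Recall from \cite{BLW} that $F_x$
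and $E_x$ are exact and biadjoint. The module $F_x\Delta(\ka)$ has a standard
flag. Its factors arise by replacing one $\ee_x$ by $\ee_{x+1}$, or one
$\oo_{x+1}$ by $\oo_x$, discarding words with a repeated letter in a segment of
$\fp_0$. The functor $E_x$ does the reverse.

The functor that exchanges an inert position with an adjacent non-core position
sends standard modules to standard modules, and its adjoint sends them back. It
is therefore an equivalence, and it respects the modules $M(\ka)$. Moving the
inert positions to the left end of $W$ and shrinking $W$, we may assume that
$W$ has no core positions.

For $x,x+1\in W$, let $\theta=E_xF_x$, and let $\ka^*$ be obtained from $\ka$
by exchanging $x$ and $x+1$. We have $\theta L(\ka)=0$ if and only if
$R(x)\ge R(x+1)$. With the grading of $\theta$ suitably shifted, for
$R(x)>R(x+1)$ there is an exact sequence
$0\to\Delta(\ka)\langle1\rangle\to\theta\Delta(\ka)\to\Delta(\ka^*)\to0$. By
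adjunction $\theta\Delta(\ka)$ has irreducible top $L(\ka^*)$.

By the tensor identity, $F_xM(\ka)$ is filtered by the modules induced from the
results of applying $F_x$ to one tensor factor of $L_\fl(\ka)$, and likewise
for $E_x$. This has two consequences.
\begin{itemize}
\item[(i)] If $\beta(x)=\beta(x+1)$ and $R(x)\ge R(x+1)$, then $F_x$ kills
every tensor factor, so $\theta M(\ka)=0$.
\item[(ii)] If $\beta(x)>\beta(x+1)$, then $F_x$ acts nontrivially on one
factor, and afterwards $E_x$ does so on two. Each time an inert position of
that factor is moved, so the factor stays irreducible. We get an exact sequence
$$0\to M(\ka)\langle1\rangle\to\theta M(\ka)\to M(\ka^*)\to0,$$
whose first map is the unit of the adjunction.
\end{itemize}

We use induction on $\ell(\nu)$. Since $[\mu]<[\nu]$, the function $\beta$ of
$\nu$ is not weakly increasing on $W$. Choose $x$ such that (ii) applies to
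$\nu$. There are three possibilities for $\mu$.

If (i) applies to $\mu$, then $\Hom(M(\mu),M(\nu))$ embeds into
$\Hom(\theta M(\mu),M(\nu))=0$, a contradiction.

Suppose that $\theta L(\mu)\ne0$. As $\varphi$ has degree one, $\Delta(\nu)$
has a quotient $U$ of length two with socle $L(\mu)$. Since $F_xU\ne0$,
adjunction gives a nonzero map $\theta\Delta(\nu)\to U$. So $L(\nu^*)$ is a
factor of $U$. Hence $\mu=\nu^*$, and the lemma holds.

Finally suppose that (ii) applies to $\mu$. Then $\theta\varphi$ restricts to
$\varphi$ and induces a map $M(\mu^*)\langle1\rangle\to M(\nu^*)$. If this map
were zero, $\theta\varphi$ would be a nonzero graded map
$\theta M(\mu)\langle1\rangle\to M(\nu)\langle1\rangle$. Both modules are
generated in degree one, with different tops $L(\mu^*)$ and $L(\nu)$, so this
is impossible. The induction hypothesis thus applies to $\mu^*,\nu^*$. Passing
to them lowers both lengths by one and preserves both inner patterns.
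\end{proof}

\begin{prop}\label{onlyKostant}
If $L$ has a BGG resolution for some proper parabolic subalgebra $\fp$, then
$L$ is a Kostant module.
\end{prop}

\begin{proof}
By Proposition~\ref{necessary} and Remark~\ref{symmetry} we may assume $t=1$
and $p>1$. Suppose that $L$ is not a Kostant module, so that $w<v$.

\emph{Case 1: all core positions are inert.} Let $C_0=M(\la)$. By
Lemmas~\ref{linear} and~\ref{degreeone}, with $W$ large, every summand $M(\ka)$
of $C_k$ has the inner pattern of $\la$ and satisfies
$k=\ell(\la)-\ell(\ka)$. After the inert positions are moved away, the blocks
in (O2) are regular, with length function $\ell$. Hence $\dim H_k(\fn,L)_\ka$
is the constant term of an ordinary Kazhdan-Lusztig polynomial, and $M(\ka)$
occurs only once. The class and the inner pattern determine $\ka$. So
$H_*(\fu,L)$ has at most one constituent in each class.

Give a non-core label $y$ to an index of $B_1$ and to an odd index. Complete
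the word with the core and remote pairs, so that $D$ takes the value $g(y)$ on
it. By \eqref{formal}, $g(y)$ is either $0$ or the number $a_0$ of the
$\gl(B_p)$-factor of a constituent (read as $1$ if $B_p$ is pure). By
\eqref{SZ} that number depends only on the inner pattern. So $g$ takes only one
nonzero value, and by \eqref{g} there is only one leaf. This is a
contradiction.

\emph{Case 2: $s\ge2$ and $Z_\times\ne\emptyset$.} Since $w<v$, condition (J2)
forces $p=N$, and every $\times$ is $>v$. Let
$j=\min(|Z_\times|,|B_1\cup\dots\cup B_{N-1}|-1)$. Take the sum of the weight
spaces whose first $j$ coordinates are those of the highest weight of $L$. This
turns the resolution into a BGG resolution over $\gl(m-j|n)$. The module
resolved has the diagram of $L$ with the $j$ largest $\times$'s erased, so it
is not a Kostant module. If no $\times$ remains, Case 1 applies. We may thus
assume that $N=2$ and $|B_1|=1$.

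Put $c=|Z_\times|$, and sort the constituents of $H_*(\fu,L)$ by their first
label $y$. By \eqref{HS}, either $y\in Z_\times$, or $y$ is non-core and
$y\le v$.

For $y\in Z_\times$, consider the irreducible $\gl(B_2)$-module whose diagram
is that of $L$ with $y$ erased. It is a constituent, in a degree less than $c$.
By \eqref{SZ} and \eqref{HS} it accounts for all of $H_*(\fn,L)$ with first
label $y$, so it is the only one.

For $y\le v$, \eqref{HS} shows that the degree is at least $c$. Equality holds
only for the constituent $\ka_0$ that has $y=v$ and the same letters as the
highest weight of $L$. Apply Lemmas~\ref{linear} and~\ref{degreeone}, with $W$
ending at $v$. They show that all constituents with $y\le v$ have the inner
pattern of $\ka_0$.

Number the non-core positions consecutively, and let $v_1<\dots<v_r$ be the
$\vee$'s of $L$. By \eqref{HS}, $H_*(\fn,L)$ contains a word with first label
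$v_1$ whose remaining letters have their $\vee$'s at $v_2,\dots,v_r$. By
\eqref{formal} it lies below a constituent with first label $v_1$. That
constituent has the inner pattern of $\ka_0$, so its $\vee$'s in $B_2$ are at
$v_1+1,\dots,v_{r-1}+1$. Hence $v_{i+1}\le v_i+1$ for all $i$, and $L$ is a
Kostant module after all.
\end{proof}

\section{BGG-type resolutions for irreducible $\gl(m|n)$-modules}

\begin{lem}\label{criterion}
Suppose that, for each $k$, the $\fl$-module $H_k(\fu,L)$ is semisimple and no
two distinct classes occurring in it are comparable. Then $L$ has a BGG
resolution with $C_k=\operatorname{Ind}_\fp^\G H_k(\fu,L)$.
\end{lem}

\begin{proof}
We work with locally $\fl$-finite modules in $\OO$. Fix a class $\gamma$. The
space $H_1(\fu,L(\nu))$ embeds into $H_0(\fu,\rad M(\nu))$, so its component of
class $\gamma$ vanishes unless $[\nu]>\gamma$. Dually the same holds for
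$H^1(\fu^+,L(\nu))$. Thus, on modules $Y$ with no composition factor of class
$>\gamma$, both sides of the natural map
\begin{equation}\label{inv}
(Y^{\fu^+})_\gamma\longrightarrow(Y/\fu Y)_\gamma
\end{equation}
are exact functors. The map is bijective for irreducible $Y$, hence for all
such $Y$. In particular, every maximal class among the composition factors of a
module $Y$ occurs in $Y/\fu Y$.

Starting from $Y_0=L$, suppose that we have $Y_k$ with
$H_j(\fu,Y_k)\cong H_{j+k}(\fu,L)$ for all $j\ge0$. By the hypothesis and the
last observation, every class in $Y_k/\fu Y_k$ is maximal among the composition
factors of $Y_k$. So \eqref{inv} gives a map
$\operatorname{Ind}_\fp^\G H_k(\fu,L)\to Y_k$ that is bijective on
coinvariants. It is therefore surjective, and its kernel serves as $Y_{k+1}$.
\end{proof}

Let $L$ be a Kostant module compatible with $\fp$, and let $B_i$ have $m_i$
even and $n_i$ odd indices. A \emph{path} is a sequence of sets
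$\La_\bullet=(\La=\La_0,\La_1,\dots,\La_N=\La')$ such that
$$|\La_{i-1}\setminus\La_i|=m_i-r_i,\qquad|\La_i\setminus\La_{i-1}|=n_i-r_i$$
for some integers $r_i\ge0$. Its degree is given by \eqref{degree}. Paths
correspond to the classes of admissible words. A path becomes lower in the
ordering of classes as the elements of its sets move to the right.

Let $\ka(\La_\bullet)$ be the highest weight of the irreducible $\fl$-module
whose $i$th tensor factor has the following diagram: $\times$ on
$\La_{i-1}\setminus\La_i$, $\circ$ on $\La_i\setminus\La_{i-1}$, and $\vee$ on
the $r_i$ largest elements of $\La_{i-1}\cap\La_i$.

\begin{prop}\label{homology}
If $L$ is compatible with $\fp$, then
$$H_k(\fu,L)\cong\bigoplus_{\deg\La_\bullet=k}L_\fl(\ka(\La_\bullet)).$$
\end{prop}

\begin{proof}
Fix a path of degree $k$, and put $\ka=\ka(\La_\bullet)$. Suppose that
$r_i>0$, so that $B_i$ is a joint. A position outside $\La_{i-1}\cup\La_i$ is
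low or lies in $Z_+$. Indeed, a position of $Z_-$ would have to be removed
before $B_i$ and restored after it, which needs $r\ge r_i+1$ and violates (J1).
Similarly a position in $\La_{i-1}\cap\La_i$ is high or lies in $Z_-$. By (J2),
positions of the second kind lie to the left of those of the first.

Thus each factor of $L_\fl(\ka)$ is a Kostant or typical module, and
$(\La_{i-1},\La_i)$ is its pair of sets. Let $X$ be the component of class
$[\ka]$ of the complex $\Lambda^*\fu\otimes L$. It is finite-dimensional. Apply
Proposition~\ref{Borel} to $L$ and to the factors of $L_\fl(\ka)$. For every
$\fb\subseteq\fp$, the hyperhomology of $X$ then satisfies
\begin{equation}\label{same}
\mathbb H_j(\fn_\fl,X)\cong H_{j-k}(\fn_\fl,L_\fl(\ka)).
\end{equation}

We use the spectral sequence
$H_*(\fn_\fl,H_*(X))\Rightarrow\mathbb H_*(\fn_\fl,X)$. A weight that occurs on
the left only in $H_0(\fn_\fl,-)$ survives to the right. By (O1) this applies
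to any maximal highest weight of a composition factor of $H_*(X)$. The same
argument shows that classes not given by paths do not occur in $H_*(\fu,L)$.

First order each segment with its even indices first. Then \eqref{same} shows
that $L_\fl(\ka)$ occurs once in $H_*(X)$, in degree $k$, and that every other
composition factor $L_\fl(\nu)$ has $\nu\prec\ka$.

Suppose that there are other factors. Now order each segment with its odd
indices first. Among the other factors choose $L_\fl(\nu)$ whose new highest
weight $f'$ is maximal. In some mixed segment the diagram of $\nu$ has a leaf
to the left of the rightmost $\vee$ of $\ka$, which we call $u$. For that
tensor factor of $L_\fl(\nu)$ we have $a_0-g(u)>0$. By
Proposition~\ref{columns}, its homology contains a word with subword
$\oo_u\ee_u$.

By (O1), $f'$ therefore has a repeated label $\le u$ in this segment. By
Proposition~\ref{Borel}, $f'$ does not occur in $H_*(\fn_\fl,L_\fl(\ka))$.
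Together with the maximality of $f'$, this shows that $f'$ survives in the
spectral sequence, contradicting \eqref{same}.
\end{proof}

\begin{lem}\label{strict}
If $L$ is compatible with $\fp$, then a strictly lower path has strictly larger
degree.
\end{lem}

\begin{proof}
For a chain of subsets of a set $S\subseteq\ZZ$, let $\inv$ be the number of
pairs in $S$ that are inversions of at least one member. This is the length of
the corresponding minimal coset representative in a symmetric group. The
inequalities that order the classes are the tableau criterion for the Bruhat
order on these cosets \cite[Ch.~2]{BB}. So $\inv$ strictly increases when the
chain is lowered. By Remark~\ref{symmetry} it is enough to treat (c), (a) and
(b).

In case (c), the sets $\La_1,\dots,\La_{N-1}$ form a chain, and $\La,\La'$ have
no inversions. The degree is $\inv$ of this chain.

In case (a) with $s=1$ we may take $\fb$ standard and use \eqref{stdeg}. Let
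$s\ge2$. We have $\La_0\supseteq\dots\supseteq\La_{p-1}$ and
$\La_p\supseteq\dots\supseteq\La_N$. Each $\circ$ is absent from the first
chain and present throughout the second. Pairs involving a $\circ$ thus
contribute a constant to the degree, and we delete these positions.

Regard the first chain as lying in $\La$. Remove $\La'$ from the members of the
second, and regard it as lying in the complement of $\La'$. Up to a constant,
the degree is the sum of the two numbers $\inv$, minus the number of common
inversions of $\La_{p-1}$ and $\La_p$.

A common inversion $x<y$ has $x\in Z_\times\cup Z_+$ and
$y\in Z_-\cup Z_\times$. If $x\in Z_\times$, then $p>1$, so $x>v$. If
$y\in Z_\times$, then $p<N$, so $y<w$. It follows that both are $\times$'s and
$1<p<N$. By compatibility, common inversions can therefore occur only if $s=2$,
$N=3$ and $B_2$ is pure. In that case $\La_1\subseteq\La_2$ and $\La,\La'$ have
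no inversions, so we conclude as in (c).

In case (b), the degree of a path is \eqref{stdeg} for the word
$\ka(\La_\bullet)$, with $P=\{y\}$. If $y<v$, then $y$ is missing from some
$\La_i$. There are no core positions to the left of $v$, so a lower path has a
weakly smaller $y$. Moreover $y$ is the smallest label of either parity.

At the end of each segment, either all earlier indices are even or all later
ones are odd. So the inequalities between the $c_k(\cdot,x)$ for $x\ge v$
compare, in the Bruhat order, the distributions of the even labels over the
segments, and separately those of the odd labels. Hence all three terms of
\eqref{stdeg} weakly increase. They are all unchanged only if the path is
unchanged.
\end{proof}

\begin{thm}\label{main}
Let $\fp$ be a proper parabolic subalgebra of $\gl(m|n)$, and let $L$ be an
atypical finite-dimensional irreducible module. Then $L$ has a BGG resolution
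for $\fp$ if and only if $L$ is a Kostant module compatible with $\fp$ in the
sense of Definition~\ref{compatible}. In that case every minimal BGG resolution
$$\cdots\longrightarrow C_k\longrightarrow\cdots\longrightarrow C_1
\longrightarrow C_0\longrightarrow L\longrightarrow0$$
has the terms $C_k\cong\bigoplus_{\deg\La_\bullet=k}M(\ka(\La_\bullet))$.
\end{thm}

\begin{proof}
Necessity follows from Propositions~\ref{onlyKostant} and~\ref{necessary} and
Lemma~\ref{list}. Conversely, Proposition~\ref{homology} and Lemma~\ref{strict}
verify the hypotheses of Lemma~\ref{criterion}. The terms of a minimal
resolution are determined by $H_*(\fu,L)$.
\end{proof}

\begin{rem}
The resolutions of \cite{CKL} and \cite{BS4} belong to the case $s=t=1$. Those
of tensor and unitarizable modules in \cite{CL,C} belong to (a) with $p=N$ and
to (a$'$) with $p=1$.
\end{rem}

We single out the cases of Kac modules and Verma modules.

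\begin{cor}
An atypical finite-dimensional irreducible module has a resolution by direct
sums of Kac modules if and only if it is a Kostant module.
\end{cor}

\begin{cor}\label{Verma}
Let $m,n\ge2$. An atypical finite-dimensional irreducible module $L$ has a
resolution by direct sums of Verma modules for $\fb$ in exactly the following
cases.
\begin{enumerate}
\item $r=1$, $\fb$ is standard, and every core position is $>v$.
\item $r=1$, $\fb$ is anti-standard, and every core position is $<w$.
\item $\dim L=1$, and the parity sequence of $\fb$ is $\ee\oo\cdots\oo\ee$ (so
$m=2$) or $\oo\ee\cdots\ee\oo$ (so $n=2$).
\end{enumerate}
\end{cor}

\begin{cor}\label{tensor}
Let $n\ge2$, let $\la$ be a partition with $\la_{m+1}\le n$, and put
$\la_0=\infty$. The irreducible tensor module attached to $\la$ has a
resolution by direct sums of Verma modules for the standard Borel subalgebra if
and only if either $\la_m\ge n$, or $\la_m=0$ and $\la_{m-1}\ge n-1$.
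\end{cor}

\begin{proof}
The even labels are the $\la_i+1-i$ with $i\le m$. The odd labels are the
integers $\le n-m$ not of the form $\la_i+1-i$ with $i>m$. So the module is
typical exactly when $\la_m\ge n$. Otherwise $v=\la_m+1-m$, and every $\times$
is $>v$. We have $r=1$ exactly when $\la_{m-1}\ge n-1$, and every $\circ$ is
$>v$ exactly when $\la_m=0$. Now use case (b), or case (a$'$) if $m=1$.
\end{proof}

\begin{example}
For $\gl(1|2)$ and $\la=(1)$, Corollary~\ref{tensor} recovers the
counterexample of \cite{CKL}. For $\gl(2|2)$, Corollary~\ref{Verma} shows that
even the trivial module has no resolution by Verma modules for the standard
Borel subalgebra. It has one for exactly two of the six classes of Borel
subalgebras, namely $\ee\oo\oo\ee$ and $\oo\ee\ee\oo$.
\end{example}

\end{document}
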